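\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\NN}{\mathcal N}
\newcommand{\dv}{\operatorname{div}}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.} }{\hfill$\Box$\medskip}

\title{Large deviations for flows of random vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the solution of $\dot X_t=b(X_t)$, where $b$ is a time-independent random vector field on $\R^d$, $d\ge2$, with finite range of dependence. There is no noise and there are no jumps. Under a local finite energy condition we prove that $X_t/t$ satisfies a full annealed large deviation principle with a finite convex rate function. The condition holds for Gaussian fields with compactly supported covariance and power-law spectrum. The field may be compressible or, if $d\ge3$, incompressible, and its mean and strength are arbitrary. We also prove a law of large numbers and find the zero set of the rate function. In particular, linear displacement in an incompressible flow of mean zero is exponentially unlikely.
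\end{abstract}

\section{Introduction}

A particle carried by a steady random flow moves according to
\begin{equation}\label{ode}
\frac{dX_t}{dt}=b(X_t,\omega),
\end{equation}
where $b$ is a random vector field on $\R^d$ with law $\PP$. The environment $\omega$ is sampled once, and it then determines the whole trajectory. We ask how the averaged, or annealed, probability of $X_t\approx tv$ decays.

This problem was taken up by Matic \cite{matic}. He showed that the limiting logarithmic moment generating function exists for a lattice version of \eqref{ode}. He did the same for a continuous model in which the field is discontinuous and the particle makes additional random jumps. The jumps supply the independence that his argument needs, and equation \eqref{ode} itself was left aside. Even for the modified models, the lower bound was obtained only at exposed points, and the continuity of the decay rate of half-space probabilities was left open.

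We treat \eqref{ode} without modification. Our field is a sum of independent local contributions. The assumptions of Section \ref{defs} say that it can be changed locally at a finite cost.

\begin{theorem}\label{main}
Let $d\ge2$ and assume (i) and (ii) of Section \ref{defs}. Almost surely the solution of \eqref{ode} exists for all time. There is a convex function $I:\R^d\to[0,\infty)$, with $I(0)=0$ and $I(v)/|v|\to\infty$ as $|v|\to\infty$, such that for every closed set $F$ and every open set $G$,
\[
\limsup_{t\to\infty}\frac1t\log\PP\Big(\frac{X_t}t\in F\Big)\le-\inf_FI,\qquad
\liminf_{t\to\infty}\frac1t\log\PP\Big(\frac{X_t}t\in G\Big)\ge-\inf_GI .
\]
Moreover, $\frac1t\log\EE\,e^{\lambda\cdot X_t}\to\sup_v\{\lambda\cdot v-I(v)\}$ for all $\lambda\in\R^d$.
\end{theorem}

Since $I$ is continuous, the limit
\[
\Phi(l)=\lim_{t\to\infty}\frac1t\log\PP(X_t\cdot l\ge t)=-\min\{I(v):v\cdot l\ge1\}
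\]
exists and is continuous in $l\ne0$. For the flow, this answers the question at the end of \cite{matic}. The second theorem tells which velocities are exponentially unlikely.

\begin{theorem}\label{lln}
In the same setting, let $X_0$ be uniform in the unit cube $Q$. If $b$ is almost surely divergence free, assume also that $\EE\sup_Q|b|<\infty$, and put $\bar b=\int_Q\EE\,b(x)\,dx$. There is a deterministic $v_*\in\R^d$ such that $X_t/t$ converges almost surely to a limit $V\in\{0,v_*\}$, and
\[
\{I=0\}=\{rv_*:0\le r\le1\}.
\]
If $b$ is not almost surely divergence free, or if $\bar b=0$, then $v_*=0$. Otherwise $v_*=\bar b/\PP(V\ne0)$.
\end{theorem}

Both theorems apply to stationary Gaussian fields with any mean, compactly supported covariance, and spectral density comparable to $(1+|k|)^{-\alpha}$ with $\alpha>d+4$. For $d\ge3$ they also apply to incompressible fields whose stream matrix is of this kind, with $\alpha>d+6$. Some assumption beyond finite range is necessary. Periodic fields are a degenerate case of our model, and for them $X_t/t$ need not converge when $d=3$ \cite{peirone}. This rules out a large deviation principle.

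For random walks in random environments, averaged large deviations were established by Varadhan \cite{varadhan} and Rassoul-Agha \cite{ra}. Quenched large deviations for diffusions with random drift follow from \cite{krv}. These works rely on ellipticity, as does the recent zero--one law \cite{openai}. For deterministic motion, \cite{matic} was continued in \cite{ms}, on the one-dimensional lattice. The limit theorems for passive tracers in \cite{kp}, \cite{kop} and \cite{kk} use, respectively, weak fluctuations, decorrelation in time, and a dominant mean together with molecular diffusion. Bakhtin and Li \cite{bl} showed that strong mixing alone does not even give integral curves an asymptotic direction. We know of no earlier large deviation principle for \eqref{ode} with a field of finite range in dimension $d\ge2$.

From \cite{matic} we take the plan of working with crossings of slabs that do not backtrack, and of using tunnels and traps. We call such crossings bridges, as in the theory of self-avoiding walks \cite{madras}. Two obstacles arise when there are no jumps. First, nearby orbits separate exponentially, so a tunnel must hit the start of the next bridge exactly. Second, a piece cut from a long orbit does not start at a typical point. The flow may have focused the particle on an exponentially small set, and the orbit may return to any place where we try to randomize it.

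We overcome both with finite-dimensional random perturbations of the field. They give the position of the particle a density, bounded below when we join bridges and bounded above when we cut an orbit. For the upper bound, a pigeonhole argument over scales finds cuts at which all the relevant returns happen within a bounded time.

Section \ref{defs} states the assumptions, and Section \ref{tunnels} constructs tunnels and traps. In Section \ref{hitting} we cut an orbit into bridges. The two theorems are proved in Sections \ref{ld} and \ref{seclln}. The last section gives examples and open problems.

\section{Definitions and Assumptions}\label{defs}

We write $Q=[0,1)^d$, $B(x,r)$ for an open ball, and $|E|$ for Lebesgue measure. Points of $\Z^d$ are called sites. The solution of $\dot x=g(x)$ started at $y$ is $X^g_t(y)$.

Fix an integer $R\ge d$. Let $\mathcal C$ be the separable Banach space of $C^2$ vector fields that vanish outside $B(0,R)$, and let $\mu$ be a probability measure on $\mathcal C$. The environment $\omega=(\omega_z)_{z\in\Z^d}$ is iid with law $\mu$, and
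\begin{equation}\label{field}
b(x)=b_\omega(x)=\sum_{z\in\Z^d}\omega_z(x-z).
\end{equation}
The starting point $X_0$ takes values in $Q$ and is independent of $\omega$. It may be deterministic, and $I$ will not depend on its law.

Let $U$ be open. For $d\ge3$, let $\mathcal D(U)$ consist of the divergence-free fields $(\dv\Theta)_i=\sum_j\partial_j\Theta_{ij}$, where $\Theta\in C_c^\infty(U)$ takes values in the skew-symmetric matrices. For $d=2$, let $\mathcal D(U)=C_c^\infty(U;\R^2)$.

We fix a sequence $\varphi_1,\varphi_2,\dots$ in $\mathcal C$, with linear span $\mathcal H$.

\begin{definition}
A \emph{perturbation supported in $U$} is a family $\psi=(\psi_z)_{z\in\Z^d}$ in $\mathcal H$, with finitely many non-zero terms, such that every $\psi_z(\cdot-z)$ has support in $U$. These families form a linear space $\mathcal S(U)$. The \emph{sites} of $\psi$ are the $z$ with $\psi_z\ne0$.
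\end{definition}

The sites of $\psi$ are at distance less than $R$ from $U$. We also write $\psi$ for the field $\sum_z\psi_z(\cdot-z)$, so that $b_{\omega+\psi}=b_\omega+\psi$. Our assumptions are the following.
\begin{enumerate}
\item[(i)] For every $n$ there is a measurable $w_n:\mathcal C\to[0,\infty)$ such that
\[
\int F(g+\varphi)e^{-w_n(g)}\mu(dg)\le\int F\,d\mu
\]
for all measurable $F\ge0$ and all $\varphi=\sum_{i\le n}r_i\varphi_i$ with $|r_i|\le n$.
\item[(ii)] For every open ball $U$, each field in $\mathcal D(U)$ is a $C^1$ limit of elements of $\mathcal S(U)$.
\end{enumerate}
By a partition of unity, (ii) then holds for all open $U$. Together, (i) and (ii) play the role of the ellipticity condition (iii) for the lattice model in \cite{matic}. No moment condition is imposed.

Call a compact set $\K\subset\mathcal C$ \emph{regular} if every $w_n$ is bounded on it. Finite unions of regular sets are regular, and there are regular sets with $\mu(\K)$ arbitrarily close to $1$. The set $\mathcal B(\K)=\{b_\omega:\omega\in\K^{\Z^d}\}$ is compact in $C^2_{\rm loc}$ and bounded in $C^2$.

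Let $\K$ be regular, and let $S$ be a finite set containing the sites of $\psi$. Applying (i) to $\psi$ and to $-\psi$ gives, for every event $\mathcal A$,
\begin{align}
\PP(\omega+\psi\in\mathcal A,\ \omega_z\in\K\text{ for }z\in S)&\le C^{\#S}\,\PP(\mathcal A),\label{low}\\
\PP(\omega\in\mathcal A,\ \omega_z\in\K\text{ for }z\in S)&\le C^{\#S}\,\PP(\omega+\psi\in\mathcal A).\label{up}
\end{align}
Here $C$ depends only on $\K$ and on a bounded finite-dimensional set containing the $\psi_z$. The set $\K$ and the constant may also be chosen separately at each site.

In particular, perturbations preserve null sets. With (ii) this gives the following \emph{support property}. If all coordinates of $\omega^*$ lie in the support of $\mu$ and $\psi\in\mathcal D(\R^d)$, then $b$ belongs to any $C^1_{\rm loc}$ neighborhood of $b_{\omega^*}+\psi$ with positive probability. Note that every affine divergence-free field agrees on a given ball with an element of $\mathcal D(\R^d)$.

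Let $\NN_t$ be the set of sites within distance $30R$ of the path $X[0,t]$. It is connected, it contains $0$, and $|X_s|\le\#\NN_t$ for $s\le t$.

\begin{lemma}\label{animal}
The following hold for $t\ge1$, uniformly in $X_0$.
\begin{enumerate}
\item[(a)] For every $A>0$ there is $L\ge1$ such that $\PP(\#\NN_t\ge n)\le e^{-An}$ for $n\ge Lt$. In particular, there is no explosion.
\item[(b)] For all $A,L,\eta>0$ there is a regular $\K$ such that
\[
\PP\big(\#\NN_t\le Lt,\ \#\{z\in\NN_t:\omega_z\notin\K\}>\eta t\big)\le e^{-At}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $z$ bad if $\omega_z\notin\K$. There are at most $C_d^n$ connected sets of $n$ sites containing $0$. The probability that one of them has at least $k$ bad sites is therefore at most $(2C_d)^n\mu(\K^c)^k$. This gives (b).

It also shows that, given $\eta$ and $A$, we can choose $\K$ so that the following fails with probability at most $e^{-An}$: every connected set of $n'\ge n$ sites containing $0$ has at most $\eta n'$ bad sites. Suppose it holds, and that $\#\NN_s=n'\ge n$ at a time $s\le t$ before explosion. The orbit has met at least $cn'$ lattice cubes. If $\eta=\eta(d,R)$ is small, half of them have no bad site within distance $3R$. In the unit neighborhood of such a cube the speed is at most a constant $K$, so for large $n$ the orbit spends time at least $1/K$ there. Hence $t\ge c'n/K$. This is impossible if $n\ge Lt$ and $L$ is large.
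\end{proof}

\section{Existence of Tunnels and Traps}\label{tunnels}

We first show that perturbations can take prescribed values along a curve.

\begin{lemma}\label{interp}
Let $\xi:[0,T]\to\R^d$ be an injective $C^3$ curve with $\xi'\neq0$. Let $u:(0,T)\to\R^d$ be $C^2$ with compact support, and let $U$ be an open set containing $\xi(\operatorname{supp}u)$. There is a $C^1$ limit $\psi$ of elements of $\mathcal S(U)$ such that $\psi(\xi(s))=u(s)$ for all $s$.
\end{lemma}

\begin{proof}
By a partition of unity, we may assume that $\xi(\operatorname{supp}u)$ lies in a small ball in $U$ in which the curve is a graph $x_k=\Gamma_k(x_d)$, $k<d$. Regard $u$ as a function of $x_d$. Let $\chi$ be a cutoff supported in the ball and equal to $1$ near $\xi(\operatorname{supp}u)$. For $d=2$, take $\psi=\chi u$. For $d\ge3$, take $\psi=\dv\Theta$ with
\[
\Theta=\chi\sum_{k<d}\big(x_k-\Gamma_k(x_d)\big)\big(\zeta\otimes e_k-e_k\otimes\zeta\big),\qquad\zeta=\zeta(x_d).
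\]
On the curve,
\[
\psi_d=\chi\,(d-1)\zeta_d,\qquad \psi_k=\chi\,\big((d-2)\zeta_k+\Gamma_k'\zeta_d\big)\quad(k<d).
\]
Since $d\ge3$, there is a $C^2$ choice of $\zeta$ that makes this equal to $u$. Mollifying $\Theta$, or $\psi$ if $d=2$, shows that $\psi$ is a $C^1$ limit of elements of $\mathcal D(U)$. Now use (ii).
\end{proof}

For $r\in\R^d$ and perturbations $\psi^1,\dots,\psi^d$, we write $r\cdot\psi=\sum_ir_i\psi^i$.

\begin{lemma}\label{control}
Let $g$ be a $C^1$ field, and let $\xi(s)=X^g_s(y)$ be injective and $C^3$ on $[0,T]$. Let $U$ be an open set meeting $\xi((0,T))$, and let $\varepsilon>0$. There are $\psi^1,\dots,\psi^d\in\mathcal S(U)$, a constant $C$, a ball $O$ centered at $\xi(T)$, and a neighborhood $\mathcal V$ of $(g,y)$ in $C^1_{\rm loc}\times\R^d$ with the following property. For $(g',y')\in\mathcal V$, the map
\[
r\mapsto X_T^{g'+r\cdot\psi}(y')
\]
is $C$-bi-Lipschitz on $\{|r|\le2\}$, and the image of $\{|r|\le1\}$ contains $O$. All these orbits are within $\varepsilon$ of $\xi$ in $C^1[0,T]$.
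\end{lemma}

\begin{proof}
The derivative of $X_T^g(y)$ with respect to $g$ in the direction $\psi$ is
\[
\int_0^TM(s)\psi(\xi(s))\,ds,\qquad M(s)=DX^g_{T-s}(\xi(s)).
\]
The matrix $M(s)$ is invertible and continuous in $s$. Suppose a vector $e\ne0$ is orthogonal to this derivative for all $\psi\in\mathcal S(U)$. Choose $s_0\in(0,T)$ with $\xi(s_0)\in U$. Apply Lemma \ref{interp} to $u=\chi M(s_0)^{\top}e$, where $\chi\ge0$ is a narrow bump at $s_0$. The resulting derivative has positive scalar product with $e$, a contradiction.

So there are $\psi^1,\dots,\psi^d$ for which the derivative in $r$ at $r=0$ is invertible. The orbit and this derivative depend continuously on $(g',y',r)$. Multiply the $\psi^i$ by a small constant and apply the inverse function theorem.
\end{proof}

We now describe the regions in which tunnels are built. Fix unit vectors $l,l',l_*$, a number $h$ and a ball $B$. Fix also lattice cubes $Q_-$ and $Q_+$ whose closures lie in $B\cap\{\xi\cdot l_*<h-1\}$ and $B\cap\{\xi\cdot l_*>h+1\}$ respectively. For $y\in\overline{Q}_-$ and $x\in\overline{Q}_+$, let $U(y,x)$ be the intersection of $B$ with
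\begin{equation}\label{region}
\{(\xi-y)\cdot l>0,\ \xi\cdot l_*<h+1\}\cup\{|\xi\cdot l_*-h|<1\}\cup\{(\xi-x)\cdot l'<0,\ \xi\cdot l_*>h-1\}.
\end{equation}
We assume that all the sets $U(y,x)$ are connected. If $l=l'=l_*$, then $U(y,x)$ is simply $B\cap\{y\cdot l<\xi\cdot l<x\cdot l\}$.

\begin{lemma}[Tunnels]\label{tunnel}
Given these data, $\kappa>0$ and a regular $\K$, there are $c>0$ and a random perturbation $\Xi$, with values in a bounded finite-dimensional set, that have the following property. Let $g\in\mathcal B(\K)$, let $y\in Q_-$ satisfy $g(y)\cdot l\ge\kappa$, and let $E\subset\{x\in Q_+:g(x)\cdot l'\ge\kappa\}$ be measurable. With probability at least $c|E|$,
\begin{itemize}
\item the point $x=X_1^{g+\Xi}(y)$ belongs to $E$, and
\item $\Xi$ is supported in $U(y,x)$, and $X_s^{g+\Xi}(y)\in U(y,x)$ for $0<s<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The triples $(g,y,x)\in\mathcal B(\K)\times\overline Q_-\times\overline Q_+$ with $g(y)\cdot l\ge\kappa$ and $g(x)\cdot l'\ge\kappa$ form a compact set. Fix one of them. The set $U=U(y,x)$ is connected. Near $y$ and near $x$ it is a half-space, and $g$ is transversal to its boundary there. So there is an injective $C^3$ curve $\xi:[0,1]\to\R^d$ from $y$ to $x$, with $\xi'\ne0$ and $\xi((0,1))\subset U$, that solves $\xi'=g(\xi)$ near both ends.

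Lemma \ref{interp} with $u=\xi'-g(\xi)$ gives a field $\bar\psi$ such that $\xi$ is an orbit of $g+\bar\psi$. Apply Lemma \ref{control} to this orbit with a small $\varepsilon$, and replace $\bar\psi$ by a close approximation $\psi^0\in\mathcal S(U)$. We obtain a neighborhood $\mathcal V$ of $(g,y)$ and a ball $O$ around $x$ such that, for $(g',y')\in\mathcal V$, the map $r\mapsto X_1^{g'+\psi^0+r\cdot\psi}(y')$ is Lipschitz on the unit ball and covers $O$.

A compact subset of $U(y,x)$ lies in $U(y',x')$ when $(y',x')$ is near $(y,x)$. After shrinking $\mathcal V$ and $O$, the supports of $\psi^0,\dots,\psi^d$ therefore lie in $U(y',x')$ for all $x'\in O$. So does the orbit from $y'$ to $x'$, apart from its endpoints, because it is $C^1$-close to $\xi$ and transversal at both ends.

Cover the compact set by $n$ products $\mathcal V_\alpha\times O_\alpha$. Let $\Xi=\psi^0_\alpha+r\cdot\psi_\alpha$, with $\alpha$ uniform and $r$ uniform in the unit ball. Given $g,y,E$, the balls $O_\alpha$ with $(g,y)\in\mathcal V_\alpha$ cover $E$. One of them has $|E\cap O_\alpha|\ge|E|/n$. The preimage of $E\cap O_\alpha$ under a $C$-Lipschitz map that covers it has measure at least $C^{-d}|E|/n$.
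\end{proof}

When both conclusions hold, we say that the tunnel \emph{succeeds}. They involve $g$ only on $\overline{U(y,x)}$. So the lemma applies to $b_\omega$ as soon as $\omega_z\in\K$ for all $z$ within distance $R$ of the sets $U(y,x)$, $x\in E$.

An incompressible flow has no sinks. However, a weak saddle holds the particle at a small exponential cost, and this is enough. Given a unit vector $l$ and $\kappa>0$, let $F_t$ be the set of $x\in Q$ such that $b(x)\cdot l\ge\kappa$ and
\[
|X^b_s(x)-x|<1,\qquad (X_s^b(x)-x)\cdot l>0\qquad\text{for }0<s<t.
\]
It is determined by the sites in $B(0,3R)$.

\begin{lemma}[Traps]\label{trap}
For every $l$ and $\varepsilon>0$ there are $\kappa,c>0$ and a regular $\K$ such that, with positive probability, $\omega_z\in\K$ for $z\in B(0,3R)$ and $|F_t|\ge ce^{-\varepsilon t}$ for all $t>0$. If $b$ is not almost surely divergence free, the last bound can be replaced by $|F_\infty|\ge c$.
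\end{lemma}

\begin{proof}
Let $\omega^*$ be periodic, with coordinates in the support of $\mu$. The divergence of $b_{\omega^*}$ has mean zero over a period, so $D=\dv b_{\omega^*}(x_*)\le0$ at some point $x_*$. If $b$ is not almost surely divergence free, we can choose $\omega^*$, with a large period, so that the divergence is not identically zero. Then we can take $D<0$.

Let $G$ be the symmetric matrix with eigenvalue $a_1$ on $l$ and $a_2$ on $l^\perp$. If $D=0$, take $a_2=\varepsilon/(2d)$ and $a_1=-(d-1)a_2$. If $D<0$, take $a_2=D/(d+1)$ and $a_1=2a_2$. The trace of $G$ is $D$. Adding an element of $\mathcal D(\R^d)$ to $b_{\omega^*}$, we can therefore make the field vanish at $x_*$ with derivative $G$. By the support property, with positive probability $b$ has a zero $x_1$ at which $Db$ is as close to $G$ as we wish.

Fix such a field. On a small ball around $x_1$, the symmetric part of $Db$ is at most $\varepsilon/d$, and it is negative if $D<0$. The strong stable manifold theorem gives an orbit that converges to $x_1$ with limiting direction close to $l$. Choose $x$ on this orbit so close to $x_1$ that the forward orbit of $x$ stays well inside the ball and has $b\cdot l>0$.

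Let $\delta$ be small. By Gronwall's inequality, orbits that start within $\delta e^{-\varepsilon t/d}$ of $x$ stay within $\delta$ of the orbit of $x$ until time $t$. If $D<0$, those that start within $\delta$ do so forever. They satisfy the conditions defining $F_t$, with $\kappa=b(x)\cdot l/2$. Indeed, transversality takes care of small times, and afterwards the orbit of $x$ has advanced a fixed distance in direction $l$. A fixed fraction of these starting points lies in the lattice cube containing $x$. By countable additivity and translation invariance, we may take that cube to be $Q$, take $\kappa$ and $c$ deterministic, and choose $\K$.
\end{proof}

\section{Hitting Times of Hyperplanes}\label{hitting}

Fix a unit vector $l$, and call $x\cdot l$ the \emph{level} of $x$. Put $f(s)=X_s\cdot l$ and $\tau_a=\inf\{s:f(s)\ge a\}$.

\begin{definition}
A \emph{type} is a triple $\theta=(l,\kappa,\K)$ with $0<\kappa\le1$ and $\K$ regular. For sites $z_1,z_2$ with $(z_2-z_1)\cdot l\ge10R$, let $W(z_1,z_2)$ be the set of sites with levels in $[z_1\cdot l-2R,\,z_2\cdot l+2R]$. An orbit segment from $x\in z_1+Q$ to $y\in z_2+Q$ is a \emph{$\theta$-bridge from $z_1$ to $z_2$} if
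\begin{itemize}
\item its interior points have levels strictly between those of $x$ and $y$;
\item $b(x)\cdot l\ge\kappa$ and $b(y)\cdot l\ge\kappa$;
\item $\omega_z\in\K$ for all $z\in W(z_1,z_2)$ within distance $25R$ of $z_1$ or $z_2$.
\end{itemize}
\end{definition}

Let $E_\theta(z,T)$ be the set of starting points of $\theta$-bridges from $0$ to $z$ of duration at most $T$. It is determined by the sites in $W(0,z)$. Put
\[
p_\theta(z,T)=\EE|E_\theta(z,T)|,\qquad
\pi_\theta(M,T)=\EE\,\Big|\bigcup_{M-15R\le z\cdot l\le M-9R}E_\theta(z,T)\Big| .
\]
These sets are analytic, hence measurable after completion. When an endpoint of a bridge has to be chosen, we choose it measurably.

The quantities $p_\theta$ and $\pi_\theta$ refer to a uniformly distributed starting point. We now show that they also control bridges in the middle of an orbit.

Let $K\ge1$ bound $|g|$ and $\|Dg\|$ for $g\in\mathcal B(\K)$, and put $\delta=\kappa/K^2$. Take further parameters $(m,J,\K',M)$, where $m\ge1$ and $M\ge3m+30R$ are integers, $J>0$, and $\K'$ is regular. For an integer $a>R$, let $\mathcal E(a,T)$ be the following event.
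\begin{enumerate}
\item[$1^\circ$] $\tau_{a+2m}\le\tau_a+J<\infty$, and $\omega_z\in\K'$ for all $z$ within distance $3R$ of $X[\tau_a,\tau_{a+2m}]$.
\item[$2^\circ$] At some time $\sigma\in\tau_a+\delta\mathbb N$, with $\sigma\le\tau_{a+m}$ and $f(\sigma)\ge a+5R$, the orbit starts a $\theta$-bridge of duration at most $T$. Its end sites satisfy $M-15R\le(z_2-z_1)\cdot l\le M-9R$ and $z_2\cdot l\le a+M-5R$.
\end{enumerate}
This event is determined by the path up to $\tau_{a+M}$ and by the sites of level at most $a+M-R$.

\begin{lemma}\label{product}
There is $C\ge1$, depending on $\theta,m,J,\K'$ but not on $M$, such that whenever $a_{i+1}\ge a_i+M$ for all $i$,
\[
\PP\Big(\bigcap_{i=1}^N\mathcal E(a_i,T_i)\Big)\le\prod_{i=1}^NC\,\pi_\theta(M,T_i).
\]
\end{lemma}

\begin{proof}
By induction, it suffices to prove
\begin{equation}\label{onestep}
\PP(\mathcal A\cap\mathcal E(a,T))\le C\,\pi_\theta(M,T)\,\PP(\mathcal A)
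\end{equation}
for every event $\mathcal A$ determined by the path up to $\tau_a$ and by the sites of level at most $a-R$.

Consider the triples $(g,y,s_0)$, with $g\in\mathcal B(\K')$, $y\in\overline Q$ and $s_0\in\delta\mathbb N\cap[0,J]$, for which
\[
(X^g_{s_0}(y)-y)\cdot l\ge2,\qquad \max_{s\le J}X^g_s(y)\cdot l\ge1+\max_{s\le s_0}X_s^g(y)\cdot l .
\]
They form a compact set. The second condition forces the orbit to be injective on $[0,s_0]$, since otherwise it would be periodic and could never go higher. By the first condition, it crosses the slab $\{0<(\xi-y)\cdot l<1\}$.

Apply Lemma \ref{control}, with $U$ the part of this slab at distance less than $1$ from the orbit. By compactness we get a constant $C$ and a finite list of families $\psi_\alpha=(\psi_\alpha^1,\dots,\psi_\alpha^d)$ and times $s_\alpha$. For each triple there is an $\alpha$ with $s_\alpha=s_0$ such that $\psi_\alpha$ is supported in $U$ and the map $r\mapsto X_{s_\alpha}^{g+r\cdot\psi_\alpha}(y)$ is $C$-bi-Lipschitz on $\{|r|\le2\}$. The perturbed orbits stay within distance $1$ of the original one. The orbit may pass through the support of $\psi_\alpha$ many times, and this does not matter.

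For a site $z$, let $Z_z$ be the set of starting points of $\theta$-bridges of duration at most $T$ from $z_1$ to $z_2$, where
\[
|z_1-z|\le C',\qquad z_1\cdot l\ge a+4R,\qquad M-15R\le(z_2-z_1)\cdot l\le M-9R.
\]
Here $C'=2R+J\sup_{g\in\mathcal B(\K')}\|g\|_\infty$. The set $Z_z$ depends only on sites of level at least $a+2R$, and $\EE|Z_z|\le C''\pi_\theta(M,T)$.

Consider the pairs $(z,\alpha)$ for which $\psi=\psi_\alpha(\cdot-z)$ is supported in $\{a<\xi\cdot l<a+1\}$. Let $\mathcal E_{z,\alpha}$ be the event that $X_{\tau_a}\in z+Q$, that
\[
r\mapsto X^{b+r\cdot\psi}_{s_\alpha}(X_{\tau_a})
\]
is $C$-bi-Lipschitz on $\{|r|\le2\}$, and that its value at $r=0$ lies in $Z_z$. On $\mathcal E(a,T)$, the field agrees with an element of $\mathcal B(\K')$ within distance $2R$ of $X[\tau_a,\tau_{a+2m}]$. After a lattice translation, this element, the point $X_{\tau_a}$ and the time $\sigma-\tau_a$ form one of our triples. Hence some $\mathcal E_{z,\alpha}$ occurs, and the coordinates of $\omega$ at the sites of the corresponding $\psi$ lie in $\K'$.

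Apply \eqref{up} to $r\cdot\psi$ and average over $|r|\le1$. This gives
\[
\PP(\mathcal A\cap\mathcal E(a,T))\le C_1\sum_{z,\alpha}\EE\,\big|\{|r|\le1:\omega+r\cdot\psi\in\mathcal A\cap\mathcal E_{z,\alpha}\}\big| .
\]
The sites of $\psi$ have levels in $(a-R,a+R+1)$, and its field vanishes at levels up to $a$. So adding $r\cdot\psi$ changes neither the path up to $\tau_a$, nor $\mathcal A$, nor $Z_z$. If the set of $r$ in the last display is non-empty, the endpoint map is $C$-bi-Lipschitz on the whole unit ball, and it sends this set into $Z_z$. The measure of the set is thus at most
\[
C^d\,1(\mathcal A)\,1(X_{\tau_a}\in z+Q)\,|Z_z| .
\]
The two indicators depend only on $X_0$ and on sites of level below $a+R$, so they are independent of $Z_z$. Taking expectations and summing over $z$ and $\alpha$ gives \eqref{onestep}.
\end{proof}

The constant in Lemma \ref{product} may be very large, so we need $M$ to be much larger still. The next lemma shows that this can be arranged for every orbit outside a negligible event, if the scale is allowed to depend on the orbit.

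\begin{lemma}\label{cut}
Fix $l$, $A>0$, $L\ge1$ and $\varepsilon\in(0,1)$. There is a type $\theta$ with direction $l$ that has the following property. For any function $M^*:[1,\infty)\to\R$ there are finitely many parameter sets $(m_j,J_j,\K_j,M_j)$, whose constants $C_j$ in Lemma \ref{product} satisfy $M_j\ge M^*(C_j)$, such that the statement below holds for large $t$ on $\{\#\NN_t\le Lt\}$, outside an event of probability $O(e^{-At})$.

There are an index $j$, integers $R<a_1<\dots<a_N\le Lt$ congruent modulo $M_j$, and positive integers $T_i$, such that all the events $\mathcal E(a_i,T_i)$ occur with the $j$th parameters, and
\[
\max_{s\le t}f(s)-C_0\varepsilon t\le NM_j\le Lt,\qquad\sum_iT_i\le t+N .
\]
Here $C_0$ depends only on $R$.
\end{lemma}

\begin{proof}
Put $f^*=\max_{s\le t}f(s)\le Lt$. Call an integer $a$ \emph{good} if
\begin{itemize}
\item $\omega_z\in\K$ for all $z\in\NN_t$ with $|z\cdot l-a|\le40R$, and
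\item $f$ spends time at most $1/\varepsilon$ in $[a-8R,a+8R]$ during $[0,t]$.
\end{itemize}
By Lemma \ref{animal}(b), we can choose $\K$ so that the first condition fails for at most $\varepsilon t$ integers, outside an event of probability $e^{-At}$. The second fails for at most $(16R+1)\varepsilon t$ integers. Take $\kappa=\varepsilon/4$ and $\theta=(l,\kappa,\K)$. While $f$ is within $8R$ of a good integer, $|f'|\le K$ and $|f''|\le K^2$.

\smallskip\noindent\emph{The scales.}
Let $n_0=\lceil KL/\varepsilon^2\rceil$ and $m_1=10R$. Given $m_j$, with $j\le n_0$, put $J_j=2m_j/\varepsilon$. Choose $\K_j$ so that, outside an event of probability $e^{-At}$, all but $\varepsilon t$ integers $a$ satisfy
\begin{equation}\label{clean}
\omega_z\in\K_j\quad\text{for all }z\in\NN_t\text{ with }|z\cdot l-a|\le2m_j+3R .
\end{equation}
This determines $C_j$. Choose $M_j\ge\max\{M^*(C_j),3m_j+30R\}$, and put $m_{j+1}=M_j$.

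Say that $a\in(R,f^*-M_j]$ is \emph{revisited at scale $j$} if $f(s)\le a+6R+1$ for some $s\in[\tau_{a+m_j},\tau_{a+M_j}]$. Such a visit requires a descent from $a+6R+2$ to $a+6R+1$ within this time interval. If $a$ is good, a descent takes time at least $1/K$. The intervals for different $j$ do not overlap, so a good integer is revisited at no more than $K/\varepsilon$ scales. Hence there is a $j\le n_0$ at which at most $\varepsilon t$ good integers are revisited. Fix this $j$ and drop it from the notation.

\smallskip\noindent\emph{The levels.}
The sum of $\tau_{a+2m}-\tau_a$ over $R<a\le f^*-2m$ is at most $2mt$. So at most $\varepsilon t$ of its terms exceed $J$. Consequently, all but $C(R)\varepsilon t$ integers $a\in(R+m,f^*-M]$ have the following properties:
\begin{itemize}
\item $a-m$, $a$ and $a+M$ are good;
\item neither $a-m$ nor $a$ is revisited;
\item $\tau_{a+2m}\le\tau_a+J$, and \eqref{clean} holds.
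\end{itemize}
We claim that $\mathcal E(a,\lceil\tau_{a+M}-\tau_a\rceil)$ occurs for each such $a$.

Since $a-m$ is not revisited and $M\ge3m$, we have $f>a-m$ on $[\tau_a,\tau_{a+2m}]$. With \eqref{clean}, this gives $1^\circ$.

For $2^\circ$, consider the values in $(a+6R,a+6R+1)$ that $f$ takes at a time when $|f'|\le2\kappa$. They form a set of measure at most $2\kappa/\varepsilon=1/2$. Choose $c$ in this interval but outside this set, and let $\sigma_0$ be the last time before $\tau_{a+M}$ at which $f=c$. Then $f'(\sigma_0)>2\kappa$ and $f>c$ on $(\sigma_0,\tau_{a+M}]$. Also $\sigma_0<\tau_{a+m}$, because $a$ is not revisited.

Round $\sigma_0$ down to a time $\sigma\in\tau_a+\delta\mathbb N$. By the choice of $\delta$, we have $f'\ge\kappa$ on $[\sigma,\sigma_0]$ and $f(\sigma)\ge c-1$. Thus $f>f(\sigma)$ on $(\sigma,\tau_{a+M}]$.

In the same way, choose $c'\in(a+M-6R-1,a+M-6R)$ with $f'(\tau_{c'})>2\kappa$. The sites within distance $25R$ of the end sites of $X[\sigma,\tau_{c'}]$ belong to $\NN_t$, and their levels are within $40R$ of $a$ or $a+M$. So this segment is a $\theta$-bridge. Its height lies in $[M-12R-2,M-12R+1]$, which gives the inequalities in $2^\circ$. The claim follows.

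Finally, keep the most populated residue class modulo $M$ among these integers $a$. The time intervals $[\tau_a,\tau_{a+M}]$ in one class do not overlap, which gives the bound on $\sum_iT_i$.
\end{proof}

For a given $j$, the number of possible sets $\{a_1,\dots,a_N\}$ is at most
\begin{equation}\label{count}
M_j\,2^{Lt/M_j+1}.
\end{equation}

\section{Large Deviations Estimates}\label{ld}

Let $\mathcal P$ be the set of pairs $(v,c)\in\R^d\times[0,\infty)$ for which there are a type $\theta$ and sequences $z_k$ and $T_k\to\infty$ with
\[
\frac{z_k}{T_k}\to v,\qquad\liminf_{k\to\infty}\frac1{T_k}\log p_\theta(z_k,T_k)\ge-c .
\]
The direction of $\theta$ may depend on the pair. Let $\mathcal P_0$ be the convex hull of $\mathcal P\cup\{(0,0)\}$, and put
\[
\Lambda(\lambda)=\sup_{(v,c)\in\mathcal P_0}(\lambda\cdot v-c)\ge0 .
\]

\begin{lemma}\label{upper}
For every $\lambda$, $\ \limsup_{t\to\infty}\frac1t\log\EE\,e^{\lambda\cdot X_t}\le\Lambda(\lambda)$.
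\end{lemma}

\begin{proof}
We may assume that $\lambda=\beta l$ with $\beta>0$ and $|l|=1$, and that $\Lambda=\Lambda(\lambda)$ is finite. Take $L$ from Lemma \ref{animal}(a) with $A=\beta+1$. The event $\{\#\NN_t>Lt\}$ then contributes $O(1)$ to the expectation. Take $\theta$ from Lemma \ref{cut} with $A=\beta L$, so that its exceptional event also contributes $O(1)$.

For large $T$ and $|z|\le LT+R$ we have
\[
p_\theta(z,T)\le e^{-\lambda\cdot z+(\Lambda+\varepsilon/2)T}.
\]
Otherwise a subsequence of $z/T$ would converge to some $v$ with $(v,\lambda\cdot v-\Lambda-\varepsilon/2)\in\mathcal P$, contradicting the definition of $\Lambda$. For $|z|>LT+R$, Lemma \ref{animal}(a) gives $p_\theta(z,T)\le e^{-(\beta+1)(|z|-R)}$. Sum over $z$, and use monotonicity in $T$ for small $T$. We obtain $C_*\ge1$ such that
\[
\pi_\theta(M,T)\le C_*e^{-\beta M+(\Lambda+\varepsilon)T}\qquad\text{for all }M\text{ and }T\ge1 .
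\]
Choose $M^*$ so that $(2CC_*e^{\Lambda+2}/\varepsilon)^{L/M}\le e^\varepsilon$ whenever $M\ge M^*(C)$.

On the event described in Lemma \ref{cut}, $e^{\lambda\cdot X_t}\le e^{\beta NM_j+\beta C_0\varepsilon t}$. Fix $j$ and the levels $a_i$. By Lemma \ref{product}, their contribution to the expectation is at most
\[
e^{\beta C_0\varepsilon t}\sum_{T_1+\dots+T_N\le t+N}\ \prod_{i=1}^NC_jC_*e^{(\Lambda+\varepsilon)T_i}
\le e^{(\Lambda+2\varepsilon+\beta C_0\varepsilon)t}\Big(\frac{C_jC_*e^{\Lambda+2}}{\varepsilon}\Big)^{N},
\]
where we used $\sum_{T\ge1}e^{-\varepsilon T}\le1/\varepsilon$. Now $N\le Lt/M_j$. Summing over the choices counted in \eqref{count} and over $j$ gives $O(e^{(\Lambda+3\varepsilon+\beta C_0\varepsilon)t})$. Let $\varepsilon\to0$.
\end{proof}

For the lower bound we join bridges by tunnels. For each direction $l$, fix a site $u(l)$ within distance $R$ of $8Rl$. The \emph{standard tunnel} of type $\theta$ at a site $z$ is the one given by Lemma \ref{tunnel} for
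\[
l'=l_*=l,\quad Q_-=z+Q,\quad Q_+=z+u(l)+Q,\quad B=B(z,12R),\quad h=z\cdot l+3R .
\]
Its constants depend only on $\theta$.

Suppose one bridge ends at $z$ and the next starts at $z+u(l)$. Their sets $W$ are disjoint. A site within distance $R$ of the tunnel region lies in one of these two sets or in the gap between them. In the first case its coordinate is in $\K$, by the definition of a bridge. The number of sites in the second case is bounded in terms of $d$ and $R$.

\begin{lemma}\label{lower}
For $(v,c)\in\mathcal P_0$ and $\rho>0$, $\ \liminf_{t\to\infty}\frac1t\log\PP(|X_t/t-v|<\rho)\ge-c$.
\end{lemma}

\begin{proof}
Write $(v,c)=\sum_{i=1}^k\alpha_i(v_i,c_i)$ with $(v_i,c_i)\in\mathcal P$, $\alpha_i>0$ and $\sum\alpha_i\le1$. If $0$ is a convex combination of the $v_i$, subtract a multiple of that combination from $(\alpha_i)$ to remove one index. This preserves $v$ and increases neither $c$ nor $\sum\alpha_i$. We may therefore assume that some unit vector $l_*$ satisfies $v_i\cdot l_*>0$ for all $i$. The case $k=0$ is allowed.

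\smallskip\noindent\emph{The pieces.}
Fix $\varepsilon>0$, and let $\theta_i=(l_i,\kappa_i,\K_i)$ be the type belonging to $(v_i,c_i)$. Choose $(z_i,T_i)$ far along its sequence, and put $u_i=z_i+u(l_i)$ and $p_i=p_{\theta_i}(z_i,T_i)$. Then
\[
u_i\cdot l_i>0,\qquad u_i\cdot l_*>0,\qquad\Big|\frac{u_i}{T_i+1}-v_i\Big|<\varepsilon,\qquad p_i\ge e^{-(c_i+\varepsilon)T_i}.
\]
Below, $\gamma_i,\gamma_i'>0$ are constants that depend only on $\theta_i$. We take $T_i$ so large that $\gamma_i'\ge e^{-\varepsilon T_i}$.

Choose $D\ge\max_i|z_i|$ and a regular $\K^*$ containing all the $\K_i$, both large. Put $W_i=W(0,z_i)\cap B(0,D+30R)$, where $W$ refers to the direction $l_i$. Restrict $E_{\theta_i}(z_i,T_i)$ by requiring that the bridge stay in $B(0,D)$ and that $\omega_z\in\K^*$ on $W_i$. The restricted set $E_i$ depends only on the sites in $W_i$, and $\EE|E_i|\ge p_i/2$.

We also take $\K^*$ to contain the set given by Lemma \ref{trap} for $l_*$ and $\varepsilon$. By the support property, we may further assume that the following \emph{starting event} has positive probability for some $\kappa>0$: $b(X_0)\cdot l_*\ge\kappa$, and $\omega_z\in\K^*$ on $B(0,3R)$.

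\smallskip\noindent\emph{Their arrangement.}
Fix $q\in\Z^d$ with $q\cdot l_*\ge4(D+40R)$, and put
\[
n_i=\Big\lfloor\frac{\alpha_i(1-\varepsilon)t}{T_i+1}\Big\rfloor,\qquad P_1=q,\qquad P_{i+1}=P_i+n_iu_i+q .
\]
For $1\le i\le k$, chain $i$ consists of the translates of $E_i$ by $P_i+nu_i$, $0\le n<n_i$, with standard tunnels between consecutive ones. Chain $0$ is the starting point. Chain $k+1$ is the trap set $F_t$, translated by $P_{k+1}$. For $i=0$ and $i=k+1$, put $l_i=u_i=l_*$. The starting event, the trap and the translates of the $E_i$ depend on disjoint sets of sites.

Join the last cube of chain $i$ to the first cube of chain $i+1$ by one further tunnel. For it, use \eqref{region} with $l=l_i$, $l'=l_{i+1}$ and $h=(P_{i+1}-q/2)\cdot l_*$. Take the regular set $\K^*$, the least of our constants $\kappa$, and a ball $B$ around $P_{i+1}$ whose radius is large but independent of $t$. The sets $U(y,x)$ are connected. Indeed, the ray from $y$ in direction $u_i$ stays in $\{(\xi-y)\cdot l_i>0\}$ and reaches $\{\xi\cdot l_*=h\}$, and the same is true of the ray from $x$ in direction $-u_{i+1}$ and the set $\{(\xi-x)\cdot l_{i+1}<0\}$.

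If chain $i$ ends at $y$, its bridges and tunnel regions lie in $\{(\xi-y)\cdot l_i\le0,\ \xi\cdot l_*<h-1\}$. If chain $i+1$ starts at $x$, it lies in $\{(\xi-x)\cdot l_{i+1}\ge0,\ \xi\cdot l_*>h+1\}$. So $U(y,x)$ meets neither chain. For large $t$ it is far from all the others. Within a chain, the bridges and standard tunnel regions occupy disjoint ranges of levels.

Let $\mathcal G$ be the intersection of the starting event, the trap event of Lemma \ref{trap}, and the following conditions on sites not used so far. The gap sites near the standard tunnels of chain $i$ have coordinates in $\K_i$. The $O(1)$ remaining sites within distance $R$ of the balls of the other $k+1$ tunnels have coordinates in $\K^*$.

\smallskip\noindent\emph{The estimate.}
Sample the tunnel perturbations independently of each other and of $(\omega,X_0)$, and reveal them in order. Fix $(\omega,X_0)\in\mathcal G$ for which all the translates of the $E_i$ are non-empty. A successful tunnel delivers the particle to the start of a bridge. At the end of that bridge, Lemma \ref{tunnel} applies again. So each tunnel succeeds with conditional probability at least a constant times the measure of its target set. By independence, the probability that $\mathcal G$ occurs and all tunnels succeed is at least
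\[
c'e^{-\varepsilon t}\prod_{i=1}^k(\gamma_ip_i)^{n_i},
\]
where $c'>0$ does not depend on $t$.

Let $\Xi$ be the sum of the tunnel perturbations. When all tunnels succeed, their regions are disjoint from each other, from the bridges, and from the orbit in the trap. The orbit of $b+\Xi$ therefore follows all the pieces in turn. It reaches the trap by time $\sum n_i(T_i+1)+k+1\le t$ and is still there at time $t$. If $\varepsilon$ is small and $t$ is large, then $P_{k+1}$ is within $\rho t/2$ of $tv$.

It remains to remove $\Xi$. Apply \eqref{low} for each value of $\Xi$ and average. A successful standard tunnel of chain $i$ has a bounded number of sites, with coordinates in $\K_i$, and different standard tunnels use different sites. The other tunnels involve only $O(1)$ sites in total. Hence
\[
\PP(|X_t/t-v|<\rho)\ge c''e^{-\varepsilon t}\prod_{i=1}^k(\gamma'_ip_i)^{n_i}\ge c''e^{-(c+3\varepsilon)t}.
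\]
Let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $I_0(v)=\inf\{c:(v,c)\in\mathcal P_0\}$ is convex and non-negative, and $I_0(0)=0$. Its convex conjugate is $\Lambda$. So $I=\Lambda^*$ is the lower semicontinuous envelope of $I_0$, and the two functions have the same infimum over every open set. Lemma \ref{lower} now gives the lower bound.

The same lemma gives $\liminf\frac1t\log\EE\,e^{\lambda\cdot X_t}\ge\Lambda(\lambda)$. By Lemma \ref{upper}, the limit exists and equals $\Lambda(\lambda)$, and it is finite by Lemma \ref{animal}(a). The upper bound for closed sets is then the G\"artner--Ellis upper bound \cite[Theorem 2.3.6(a)]{dz}. Finiteness of $\Lambda$ also gives $I(v)/|v|\to\infty$.

To see that $I$ is finite, let $u\in\Z^d$ with $|u|\ge10R$, and put $l=u/|u|$. By the support property, the set $\{x\in Q:b(x)\cdot l\ge\kappa\}$ has positive expected measure for small $\kappa$. It depends only on the sites in $B(0,2R)$. Join its translates by $u,2u,\dots$ directly by tunnels, with $l'=l_*=l$ and with no bridges in between. Each tunnel takes time $1$, and each site is used by a bounded number of tunnels. The estimate in the proof of Lemma \ref{lower} gives $\PP(X_n\in nu+Q)\ge c^n$ for some $c>0$. By the upper bound, $I(u)<\infty$. These points $u$ have convex hull $\R^d$, so $I$ is finite everywhere.
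\end{proof}

\section{Law of Large Numbers}\label{seclln}

The estimates of Section \ref{hitting} turn any decay of bridge probabilities into exponential decay.

\begin{lemma}\label{criterion}
Let $l$ be a unit vector and $\nu\ge0$. Suppose that $\pi_\theta(M,M/\nu')\to0$ as $M\to\infty$, for every type $\theta$ with direction $l$ and every $\nu'>\nu$. Then $\PP(\max_{s\le t}X_s\cdot l\ge\nu''t)$ decays exponentially for every $\nu''>\nu$. In particular, $I(v)>0$ whenever $v\cdot l>\nu$.
\end{lemma}

\begin{proof}
Fix $\nu'\in(\nu,\nu'')$ and put $\rho=(\nu''-\nu')/4$. Use Lemmas \ref{animal}(a) and \ref{cut} with $A=1$ and $C_0\varepsilon\le\rho$. Choose $M^*$ so that $M\ge M^*(C)$ implies
\[
\nu'L/M\le\rho,\qquad C\pi_\theta(M,M/\nu')\le4^{-L/\rho}.
\]
If the maximum is at least $\nu''t$, then $N\ge(\nu''-\rho)t/M_j$. At most $\nu'(t+N)/M_j\le(\nu'+\rho)t/M_j$ of the $T_i$ exceed $M_j/\nu'$. So $\mathcal E(a_i,M_j/\nu')$ occurs for at least $\rho t/M_j$ of the levels. Apply Lemma \ref{product} to these levels only. By \eqref{count}, the probability is at most
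\[
O(e^{-t})+\sum_j2M_j\,2^{Lt/M_j}\,4^{-Lt/M_j}.
\]
The last assertion follows from the lower bound in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lln}]
\emph{Suppose first that $b$ is not almost surely divergence free.} Fix a type $\theta$. Decreasing $\kappa$ and enlarging $\K$ only enlarges the sets $E_\theta$, so we may assume that they also serve for the permanent trap of Lemma \ref{trap}. Attach this trap at $z+u(l)$, by a standard tunnel, to a bridge from $0$ to $z$. Since $X_0$ is uniform, no initial tunnel is needed. As in Lemma \ref{lower}, we get
\[
\PP\big(X_t\in B(z+u(l),2R)\text{ for all large }t\big)\ge c\,p_\theta(z,\infty),
\]
with $c$ independent of $z$. Only boundedly many of the events on the left can occur together. So $\sum_zp_\theta(z,\infty)<\infty$, and hence $\pi_\theta(M,\infty)\to0$. Lemma \ref{criterion} applies with $\nu=0$ in every direction. It gives $\{I=0\}=\{0\}$, and $X_t/t\to0$ by the Borel--Cantelli lemma.

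\emph{Now suppose that $b$ is divergence free.} Lemma \ref{animal} also applies to $-b$, so the flow is defined in both time directions for almost every $(\omega,x)$. Modulo lattice translations, it preserves the product of $\PP$ and Lebesgue measure on $Q$. By Birkhoff's theorem, the limits of $X^b_t(x)/t$ as $t\to+\infty$ and as $t\to-\infty$ exist and \emph{coincide} for almost every $(\omega,x)$. Their common value $V$ has mean $\bar b$.

We show that $V$ has at most one non-zero value. The argument is a local surgery in the spirit of Burton and Keane \cite{bk}. Suppose instead that $V$ lies with positive probability in each of two disjoint open sets $O_-,O_+\subset\R^d\setminus\{0\}$. By ergodicity of $\omega$, almost surely both sets $\{x:V(\omega,x)\in O_\pm\}$ have positive measure. Fix such an $\omega$, and a ball $B=B(0,n)$ that meets both in positive measure. The orbits in these sets go to infinity in both time directions. Transporting by the flow, we obtain sets $F_\pm$ of positive measure such that:
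\begin{itemize}
\item points of $F_-$ have velocity in $O_-$, their backward orbits avoid $\overline B$, and their forward orbits meet $B$;
\item points of $F_+$ have velocity in $O_+$, their forward orbits avoid $\overline B$, and their backward orbits meet $B$.
\end{itemize}

Choose density points $y\in F_-$ and $x\in F_+$. They lie on different orbits. By Sard's theorem, there is a slightly smaller concentric ball $B'$ that the forward orbit of $y$ and the backward orbit of $x$ both enter transversally. Join their first entrance points inside $B'$. This gives an injective $C^3$ curve from $y$ to $x$, with non-vanishing derivative, that solves $\xi'=b(\xi)$ outside a compact subset of $B'$.

As in Lemma \ref{tunnel}, there are $\psi^0,\dots,\psi^d\in\mathcal S(B)$ and $T>0$ such that, for all $y'$ near $y$, the map $r\mapsto X_T^{b+\psi^0+r\cdot\psi}(y')$ is Lipschitz on the unit ball and covers a fixed neighborhood of $x$. So for a set of pairs $(y',r)$ of positive measure, $y'\in F_-$ and the endpoint lies in $F_+$. In the perturbed field, such a point $y'$ has backward velocity in $O_-$ and forward velocity in $O_+$.

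The covering property is stable under small changes of the $\psi^i$, so they can be taken from a fixed countable set. By Fubini's theorem, there is then a single deterministic perturbation $\psi$ with the following property. With positive probability, the forward and backward velocities for $b+\psi$ differ on a set of positive measure. The corresponding event for $b$ is null, and perturbations preserve null sets. This is a contradiction.

Thus $V\in\{0,v_*\}$, where we put $v_*=0$ if $V=0$ almost surely. The formula for $v_*$ follows from $\EE V=\bar b$. For a unit vector $l$ and $\nu'>\nu=\max\{0,v_*\cdot l\}$,
\[
\pi_\theta(M,M/\nu')\le\PP\Big(\max_{s\le M/\nu'}(X_s-X_0)\cdot l\ge M-17R\Big)\to0 .
\]
By Lemma \ref{criterion}, every zero $v$ of $I$ satisfies $v\cdot l\le\max\{0,v_*\cdot l\}$ for all $l$. So it lies on the segment from $0$ to $v_*$. Conversely, $\PP(V=v_*)>0$ and the upper bound force $I(v_*)=0$. Since $I(0)=0$ and $I$ is convex, it vanishes on the whole segment.
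\end{proof}

\section{Examples}

\subsection{Gaussian Fields}

\begin{theorem}\label{gauss}
Let $Y$ be a centered stationary Gaussian field on $\R^d$ with values in a Euclidean space. Suppose that its covariance is compactly supported and that its spectral density matrix satisfies
\[
c(1+|k|)^{-\alpha}\,\mathrm{Id}\le S(k)\le C(1+|k|)^{-\alpha}\,\mathrm{Id}.
\]
Let $\bar b\in\R^d$. Each of the following fields has the law of a field \eqref{field} that satisfies (i) and (ii):
\begin{enumerate}
\item[(a)] $b=\bar b+Y$, where $d\ge2$, $Y$ is $\R^d$-valued and $\alpha>d+4$;
\item[(b)] $b=\bar b+\dv Y$, where $d\ge3$, $Y$ takes values in the skew-symmetric matrices and $\alpha>d+6$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use a device known from the factorization of positive trigonometric polynomials \cite{dritschel}. Let $\Sigma$ be the covariance. Choose $\chi\in C_c^\infty$ with $\int\chi^2=1$ and $\chi(0)>0$. Put $\chi_L=L^{-d/2}\chi(\cdot/L)$ and $\rho_L(x)=\int\chi_L(x+u)\chi_L(u)\,du$. Then $\rho_L\to1$ in $C^\infty_{\rm loc}$ as $L\to\infty$.

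Let $\zeta\in C_c^\infty$ be even and equal to $1$ on the support of $\Sigma$. The function $\eta_L=\zeta\,(1/\rho_L-1)$ tends to $0$ in $C_c^\infty$, so $\|S*\hat\eta_L(k)\|\le o(1)(1+|k|)^{-\alpha}$. For large $L$, it follows that $\tilde\Sigma=\Sigma(1+\eta_L)$ is a covariance whose spectral density obeys bounds of the same form. Also $\Sigma=\tilde\Sigma\rho_L$.

Let $Y_0$ be the centered Gaussian field with covariance
\[
\tilde\Sigma(x-y)\int_Q\chi_L(x-u)\chi_L(y-u)\,du .
\]
It is compactly supported. It is $C^2$ in case (a) and $C^3$ in case (b). The sum of independent copies of $Y_0$ translated over $\Z^d$ has covariance $\Sigma$. So we may take $\omega_0=\bar b\beta+Y_0$ or $\omega_0=\bar b\beta+\dv Y_0$, where $\beta\in C_c^\infty$ and $\sum_z\beta(\cdot-z)=1$.

The Cameron--Martin space of $\tilde\Sigma$ is the Sobolev space $H^{\alpha/2}$. That of $Y_0$ therefore contains $\int_Q\chi_L(\cdot-u)k_u\,du$ whenever $\int_Q\|k_u\|^2_{H^{\alpha/2}}du<\infty$. For large $L$, taking $k_u=\varphi/\chi_L(\cdot-u)$ shows that it contains every $\varphi\in C_c^\infty(B(0,2d))$.

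Choose countably many such $\varphi$ that are $C^2$-dense among the test functions of each rational ball in $B(0,2d)$. Let the $\varphi_i$ be these functions in case (a), and their divergences in case (b). The Cameron--Martin formula gives (i), and a partition of unity gives (ii).
\end{proof}

For example, one may take a Mat\'ern covariance multiplied by a smooth, compactly supported, positive definite function. For fields that are stationary under all of $\R^d$, the process $X_t-X_0$ has the law of the solution started at the origin. So Theorem \ref{lln} holds for them with $X_0=0$ as well.

\subsection{Other Fields}

Assumptions (i) and (ii) survive the addition of any independent field of the form \eqref{field}. One only has to replace $e^{-w_n}$ by its conditional expectation given the sum. Theorem \ref{main} thus covers every $C^2$ periodic field, and every Poisson shot noise with a compactly supported $C^2$ profile, after adding an arbitrarily small multiple of a field from Theorem \ref{gauss}.

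Gaussian randomness is not essential. Assumption (i) also holds for any almost surely convergent series $\omega_0=\sum_i\zeta_i\varphi_i$ whose coefficients are independent and have positive continuous densities.

\subsection{Open Problems}

Planar incompressible flows are not covered. There the stream function is conserved, and no local divergence-free perturbation can move the particle to another streamline. We do not know whether the rate function exists in that case, or whether it is convex.

Our assumptions also require unbounded fields with some randomness at every small scale. In particular, our results do not contain the model with jumps of \cite{matic}, and they do not apply to a pure shot noise with a single profile. It would be interesting to treat the latter, and to decide when $\PP(V=0)>0$ in an incompressible flow with non-zero mean.

\end{document}
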